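# A Short Proof That Synchronous Tile Self-Assembly Is Intrinsically Universal at Temperature 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Synchronous Tile Assembly Model (syncTAM), every location that can receive a tile does so at every step. Becker, Drake, Durbin, Ollinger, Orlina and Patitz recently proved that a single non-cooperative tile set simulates every system of this model. They also proved that directed systems have a universal simulator that stays directed.

We give a short, self-contained proof of both statements. We program with signals that can wait and that block one another, and one lemma about wires handles their timing and all ties between them. One macrotile, whose analysis has two cases, removes cooperation. One zig-zag square provides universality. The same tools give a brief proof of those authors' bounded-width undecidability theorem, with the half-width lowered from 9 to 5.

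## 1 Introduction and Outline

Winfree's abstract Tile Assembly Model (aTAM) [11] describes crystals that grow one square tile at a time. Doty et al. [6] showed that it is *intrinsically universal*: a single tile set, given a suitable seed, reproduces the growth of any system at a larger scale. Their simulator is cooperative, meaning that some tiles need two bonds to attach. Cooperation cannot be dispensed with [9], and no universal simulator stays directed on all directed systems [8].

The syncTAM, introduced in [2] and studied further in [3], fills all available locations at once. Becker et al. [1] showed that both limitations then disappear. Their proof passes through two normal forms, called staggered and locally adjacent-only systems, and uses three long constructions:

- The first orders the inputs of a macrotile at random and examines the ways in which they can win or lose its corners.
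- The second replaces cooperation by bit readers.
- The third runs two coupled Turing machines inside an array of copying gadgets.

Each construction is synchronized by its own count of path lengths.

We prove the same theorem, under the same definition of simulation, by a shorter route. Three ideas account for the saving.

1. Signals may have arbitrary delays and may tie. Both freedoms are removed afterwards, by one lemma.
2. An input of a macrotile first learns the two inputs adjacent to it, and then gets one chance to meet the opposite input. This replaces the analysis of arrival orders.
3. Outputs are flooded through the empty space of the macrotile, so they need no routing.

We use no result of [1]. The price is a much larger scale factor, which the theorem does not constrain.

Several ingredients are borrowed. The overall plan is that of [1]: simplify a system, run it on a fixed simulator, and then simplify that simulator independently of its seed. Letting opposite inputs touch only when they place a tile is the idea behind the probes of [6]. Computing with paths that block each other appears in [7] and [5], and we use the zig-zag Turing machine of [5]. Detecting a tile by a synchronous race comes from [2, 3]. Delaying a wire by bends is standard for cellular automata; see [4], which also studies the obstacle to crossing information in one-change automata. Storing a counter as a delay is from [1].

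Section 2 defines the models and Section 3 states the results. Section 4 defines simulation. Sections 5–7 give the constructions, Section 8 combines them, and Section 9 treats directed systems. Section 10, on bounded width, is not needed for the main theorem.

## 2 Preliminary Definitions and Models

Let $D=\{N,E,S,W\}$ be the four unit vectors of $\mathbb Z^2$. *Adjacent* cells share a side, and distances are measured in the maximum norm. A *configuration* over a finite set $Q$ is a partial map $\mathbb Z^2\rightharpoonup Q$. We write $\alpha\sqsubseteq\beta$ if $\beta$ extends $\alpha$.

### 2.1 The Synchronous Tile Assembly Model

A *tile type* is a unit square with a glue on each side. A glue has a label and a nonnegative integer strength. Adjacent tiles bind, with that strength, if their abutting glues are equal.

A *syncTAS* is a triple $(T,\sigma,\tau)$, where $T$ is a finite tile set, $\tau\ge1$ is the *temperature*, and $\sigma$ is a finite *seed* in which every cut has strength at least $\tau$. The *frontier* of an assembly consists of the empty cells where some tile can bind with total strength at least $\tau$. In one step, every frontier cell receives one such tile, and the choices are independent.

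A *run* is an infinite sequence $\alpha_0=\sigma,\alpha_1,\dots$ of steps, constant once the frontier is empty. Its union is written $\alpha_\infty$. The *producible* assemblies are the terms $\alpha_n$ of runs, $n\le\infty$, and the *terminal* ones are the unions $\alpha_\infty$. We write $\alpha_i\to\alpha_j$ for $i\le j$. A system is *directed* if it has exactly one terminal assembly.

**Lemma 1.** *If two runs satisfy $\alpha_n\sqsubseteq\alpha'_\infty$, they agree up to time $n$. In particular, a syncTAS is directed exactly when it has one run.*

*Proof.* Use induction on time. Equal assemblies have equal frontiers, and until time $n$ both runs fill the frontier with the tiles of $\alpha'_\infty$. ∎

### 2.2 Additional definitions

We use two auxiliary kinds of rules. A *system* is a rule together with a finite, connected, nonempty seed. Its runs are its possible sequences of configurations.

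**Growth rules.** A *growth rule* has a finite set of states $Q$. It assigns a set $F(h)\subseteq Q$ to each partial map $h:D\rightharpoonup Q$, subject to
$$F(\emptyset)=\emptyset,\qquad\text{and}\qquad F(h)\ne\emptyset\ \Rightarrow\ F(h')\neq\emptyset\quad\text{for } h\subseteq h'.$$
In one step, each empty cell whose occupied neighbors are described by $h$ receives a state from $F(h)$, if this set is nonempty. Every syncTAS is a growth system.

**Relay rules.** A *relay rule* also has a finite set of states $Q$. For each direction $d$, a state has at most one *order* $(w,C)$, with a delay $w\geq1$ and a nonempty set $C\subseteq Q$. If a cell $z$ receives this state at time $t$, a *request* reaches $z+d$ at time $t+w$. Seed cells receive their states at time 0.

An occupied cell ignores requests. An empty cell reached by requests selects one, according to a fixed priority on directions, and at once receives any state of the corresponding set $C$. A state without orders is *inert*.

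A relay rule is *deterministic* if all its sets $C$ are singletons. A relay system is *simple* if all delays are 1 and two requests never reach an empty cell at the same time.

We describe relay rules as *signals*. A signal can move, fork, wait and remember a bounded amount of data. It leaves a trail, and it stops when it runs into an occupied cell.

**Tests.** Let $p,c,c',p'$ be the cells of a $2\times2$ square in cyclic order. A signal at $p$ *tests* $c$ by forking. One branch runs through $c,c',p'$ at unit speed. The other moves directly to $p'$, timed to arrive one step later. Provided nothing else uses $c'$ or $p'$, the state at $p'$ records whether the first branch was *blocked* at $c$.

## 3 Overview of the Results

The main theorem is the first one below. Theorems 1 and 2 were obtained in [1], as was Theorem 3 for $k=9$.

**Theorem 1.** *There is a tile set $U$ that is a universal simulator, at temperature 1, for the class of all syncTAM systems.*

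**Theorem 2.** *There is a tile set that is a universal simulator at temperature 1 for the directed syncTAM systems, and whose simulations of them are directed.*

A system is *$k$-band bounded* if all its producible assemblies lie in $\{-k,\dots,k\}\times\mathbb Z$.

**Theorem 3.** *For each $k\geq5$, it is undecidable whether a temperature 1 syncTAS is $k$-band bounded.*

Theorem 1 comes from the following chain, in which each system is simulated by the next:
$$\mathcal T\xrightarrow{\text{Lem. 3}}\text{relay}\xrightarrow{\text{Lem. 4}}\text{simple relay}\xrightarrow{\text{Lem. 6}}\mathcal G\xrightarrow{\text{Lem. 3}}\text{relay}\xrightarrow{\text{Lem. 4}}\text{simple relay}\xrightarrow{\text{Lem. 5}}U.$$
Here $\mathcal G$ is one fixed growth rule. From $\mathcal G$ onwards, only the seeds depend on $\mathcal T$.

## 4 Formalization of Simulations and Universality

### 4.1 Intrinsic simulation

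At *scale* $m$, the *block* $z$ is the set $mz+\{0,\dots,m-1\}^2$. A *representation* is a partial map $R$ from block contents to simulated states. Once defined, its value must not change when cells are added to the block. Applying $R$ to every block of $\beta$ gives a configuration $R^*(\beta)$, which $\beta$ *represents*. A block on which $R$ is defined is *resolved*.

Write $\gamma\approx\alpha$ if $\alpha\sqsubseteq\gamma\sqsubseteq\alpha^+$ for some $\alpha^+$ obtained from $\alpha$ in one step. Following [1], a syncTAS $\mathcal S$ *simulates* a syncTAS $\mathcal T$ under $R$, with time scale $s$, if the four conditions below hold. All assemblies mentioned in them are producible.

- **(a) Productions.** Each $\beta$ of $\mathcal S$ has $R^*(\beta)\approx\alpha$ for some $\alpha$ of $\mathcal T$. Each $\alpha$ is represented by some $\beta$. The map $R^*$ sends the terminal assemblies of $\mathcal S$ onto those of $\mathcal T$.
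- **(b) Clean mapping.** In each $\beta$, every nonempty block is resolved or adjacent to a resolved block.
- **(c) Following.** If $\beta\to\beta'$, there are $\bar\beta,\bar\beta'$ with $R^*(\beta)\approx R^*(\bar\beta)$, $R^*(\beta')\approx R^*(\bar\beta')$ and $R^*(\bar\beta)\to R^*(\bar\beta')$. Moreover, for each assembly sequence $(\beta_i)$ from the seed of $\mathcal S$, there is one $(\alpha_i)$ from the seed of $\mathcal T$ in which each $\alpha_i$ equals $R^*(\beta_{i'})$ for some $i'$ with $|i'-si|\le i$.
- **(d) Modeling.** Each $\alpha$ has a nonempty set $\Pi$ of assemblies representing it such that, whenever $\alpha\to\alpha'$:
  - every member of $\Pi$ can grow into an assembly representing $\alpha'$;
  - every $\beta$ with $R^*(\beta)\approx\alpha$ that can grow into an assembly representing $\alpha'$ can itself be grown from a member of $\Pi$.

A tile set $U$ is a *universal simulator at temperature 1* for a class if, from each $\mathcal T$ in the class, one can compute a seed $\sigma_{\mathcal T}$ and a representation under which $(U,\sigma_{\mathcal T},1)$ simulates $\mathcal T$.

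### 4.2 Lockstep simulation

The following notion applies to all our systems and is easier to compose. A system $\mathcal S$ simulates $\mathcal T$ *in lockstep* under $R$, with *period* $s$ and *spill* $\lambda$, if every run $\beta$ of $\mathcal S$ satisfies:

- **(L1)** The sequence $\alpha_n=R^*(\beta_{sn})$, called the *image* of $\beta$, is a run of $\mathcal T$.
- **(L2)** Every run of $\mathcal T$ that agrees with this image up to time $n$ is the image of a run that agrees with $\beta$ up to time $sn$.
- **(L3)** Every block that is nonempty in $\beta_{sn}$ is within distance $\lambda$ of $\operatorname{dom}\alpha_n$.

To check (L2), it suffices to show that any next step of $\mathcal T$ can be realized during the next period. Lockstep simulations compose directly: scales and periods multiply, and spills at most add.

A simulation of a rule is *seed-independent* if the simulating rule, the representation and the period are computed from that rule alone. Only the simulating seed is computed from the given seed.

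**Lemma 2.** *A lockstep simulation between two syncTASs satisfies* (a), (c) *and* (d).

*Proof.* Let $\beta$ be a run with image $(\alpha_n)$. Since $R$ never changes its value, $R^*(\beta_j)\approx\alpha_{\lfloor j/s\rfloor}$ for finite $j$, and $R^*(\beta_\infty)=\alpha_\infty$. By (L2) with $n=0$, every run of $\mathcal T$ is an image. This gives (a). For (c), round finite times down to multiples of $s$, and take $i'=si$.

For (d), let $\alpha$ occur at time $n\le\infty$ of some run. Let $\Pi$ consist of the assemblies $\beta_j$ with $j\le sn$ and $R^*(\beta_j)=\alpha$, taken over all runs $\beta$ whose image has $\alpha_n=\alpha$. This set is nonempty.

If $\alpha\to\alpha'$, a run through both agrees with any such image up to time $n$, by Lemma 1. So (L2) extends each member of $\Pi$ to an assembly representing $\alpha'$. Finally, suppose $R^*(\beta_j)\approx\alpha$ in some run $\beta$. Its image has $\alpha_n=\alpha$, by Lemma 1, and so $\beta_{\min(j,sn)}\in\Pi$. ∎

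## 5 Simulating Arbitrary Growth Rules by Relay Rules

**Lemma 3.** *Every growth rule is simulated in lockstep, seed-independently and with spill 1, by a relay rule. The simulation also has the following margin.*

**(M)** *At time $sn$, $n\ge1$, every cell within distance 3 of an occupied cell lies in a block that belongs to or is adjacent to $\operatorname{dom}\alpha_{n-1}$.*

The difficulty is planarity. If the north and south inputs of a block touch, they separate east from west forever. They must therefore touch only when the block is about to be resolved.

### 5.1 Macrotile structure

Let $(Q,F)$ be the growth rule, and identify $Q$ with $\mathbb Z_L$. A *message* is a pair $(q,\ell)$ of a state and a *label* $\ell\in\mathbb Z_L$. For a partial map $h$ from $D$ to messages, let $F(h)$ be the value of $F$ on the states in $h$.

If $F(h)\ne\emptyset$, let $f(h)$ be its first element in the cyclic order of $\mathbb Z_L$, starting from the sum of the labels in $h$. Otherwise $f(h)$ is undefined. Two properties are immediate:

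- If $f(h)$ is defined, so is $f(h')$ for $h\subseteq h'$.
- By changing any one label, $f(h)$ can be made equal to any element of $F(h)$.

A *view from $d$* is a partial map from $D\setminus\{-d\}$ to messages that is defined at $d$. Views from different directions count as different. A *good pair* is an unordered pair $\{v,v'\}$ of views from opposite directions that agree wherever both are defined, and for which $f(v\cup v')$ is defined.

Number the good pairs $1,\dots,K$. Number the elements of $D\times\{\text{messages}\}$ as $1,\dots,P$. Put
$$\rho=3K+3,\qquad r_i=\rho+2(P+1-i),\qquad G=\rho+2P+2,\qquad m=2G+7.$$

Use coordinates centered in the block. *Ring* $r$ consists of the cells of norm $r$, and *axis* $d$ of the cells $rd$ with $r\geq0$. *Gate* $d$ is the cell $Gd$. The *cross* consists of the cells of norm less than $\rho$ that have a coordinate in $\{-1,0,1\}$.

Time is divided into *rounds* of $s=(P+3)m^2$ steps. *Tick* $i$ is step $im^2$ of a round. Every signal remembers its position in its block and the time within the round. Each motion below takes fewer than $m^2$ steps, so it ends before the next tick.

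### 5.2 Macrotile growth procedure

At the start of a round, a *messenger* carrying a state $q$ may arrive from the neighboring block in direction $d$. On entering gate $d$ it chooses a label $\ell$ and becomes the *visitor* of that gate, with message $(q,\ell)$. The visitor is *new* during this round, in which it carries out steps 1–3.

**1. Forming a view.** The visitor walks inward along its axis to $\rho d$. For $i=1,\dots,P$, it waits at $r_id$ until tick $i$. Let $(e,a)$ be the $i$th element of $D\times\{\text{messages}\}$.

- If $e=d$ and $a$ is its own message, then on reaching $r_id$ it sends a *note* each way along ring $r_i$. Each note stops in the last cell before the next axis.
- If $e\perp d$, it leaves $r_id$ by testing $c=r_id+e$, with $p'=(r_i-1)d$. If the test is blocked, it records that gate $e$ has message $a$.

Its own message and these records form its view $v$.

**2. Handshakes.** For each $e\perp d$ at which $v$ is undefined, the visitor sends out a *scout*. Writing $(x,y)$ for $xe+yd$, the scout follows the polygonal line
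$$(0,\rho),\ (\rho,\rho),\ (\rho,2),\ (3,2).$$
For each $k$ such that the $k$th good pair $\{v,v'\}$ contains $v$, the scout grows a *tooth*. The tooth steps from $(3k,2)$ to $p=(3k,1)$ and tests $c=(3k,0)$, with $p'=(3k+1,1)$. A blocked test is a *handshake*. In that case, at tick $P+1$, the tooth starts a flood with value $f(v\cup v')$ at $(3k+2,1)$.

```
y =  2   s s s s s s s s s s s s    scout from gate d
y =  1   t t . . . . t t * . . .
y =  0   t t . u u . u u . u u .    --> toward gate e
y = -1   . . . u u . u u . u u .
y = -2   s s s s s s s s s s s s    scout from gate -d
x =      3     6     9     12
```
*Figure 1. One arm of the cross, with teeth `t` and `u` of opposite visitors. There is a handshake at $x=9$, and its flood starts at `*`.*

**3. Fallback.** If $f(v)$ is defined, then at tick $P+2$ the visitor starts a flood with value $f(v)$ at $(\rho-1)d$.

**4. Floods.** A flood spreads at unit speed through the empty cells of the cross and of the axes, as far as the gates. A gate reached by a flood with value $q$ waits for the first step of the next round. It then sends a messenger carrying $q$ straight outward, to the facing gate of the next block.

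### 5.3 Correctness within a macrotile

**Claim.** *Consider a round and a block in which no flood was started in an earlier round. Let $h$ give the messages of all its visitors, old and new. If $f(h)$ is undefined, no flood starts. If $f(h)$ is defined and some visitor is new, then every gate without a visitor is reached in this round by a flood with value $f(h)$.*

*Proof.* **Views.** Before the floods, the part of an axis from radius $\rho$ to the gate is used only by its own visitor. So visitors are never blocked.

Consider the ring $r_i$ that belongs to $(e,a)$. Off the axes, it is used only by the notes of $(e,a)$ and by the tests of their last cells. The notes are complete before tick $i$. A test on this ring is therefore blocked exactly when gate $e$ has a visitor, old or new, with message $a$. Hence a new visitor at $d$ has as its view the restriction of $h$ to $D\setminus\{-d\}$.

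**Handshakes.** Of two visitors at perpendicular gates, one that arrived no earlier than the other sees it and sends no scout toward it. So each quadrant contains at most one scout, and scouts are never blocked. A tooth can be blocked only by a tooth of the opposite visitor at the same cell $3ke$. If both teeth are grown, exactly one is blocked.

Suppose that gates $d$ and $-d$ have visitors, with views $v$ and $v'$, and that at least one of them is new. The views agree wherever both are defined, and $v\cup v'=h$. So $\{v,v'\}$ is good exactly when $f(h)$ is defined. Both visitors have sent a scout toward $e$ exactly when gate $e$ has no visitor.

Thus a handshake occurs on axis $e$ in this round if and only if all three of the following hold:

- gate $e$ has no visitor;
- both gates perpendicular to $e$ have visitors, at least one of them new;
- $f(h)$ is defined.

It is then the only handshake on that axis, and its flood has value $f(h)$. There were no handshakes in earlier rounds, since they would have started floods.

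**Free space.** Before the floods, the cross contains only teeth. Its central $3\times3$ square is empty, and so is each column $x\equiv2\pmod3$ of each arm. Between two consecutive such columns, one of the rows $y=\pm1$ is empty, unless there was a handshake there. The last such column is $x=\rho-1$. If gate $e$ has no visitor, axis $e$ is empty from that column to the gate.

**Conclusion.** If $f(h)$ is undefined, there is no handshake. Also $f(v)$ is undefined for every view $v\subseteq h$, so no flood starts. Now let $f(h)$ be defined.

*Case 1: some new visitor faces another visitor across the block.* Each gate without a visitor is perpendicular to these two, so there is a handshake on its axis. Its flood starts on the outer side of the handshake and has a free path to the gate. All floods started at tick $P+1$ have value $f(h)$. They fill these gates before any fallback flood starts.

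*Case 2: no new visitor faces another visitor.* There is no handshake, and every new visitor has view $h$. So at least one fallback flood starts, and all of them have value $f(h)$. Without handshakes, the free space joins every cell $(\rho-1)d$ to every gate without a visitor. ∎

### 5.4 Seed, representation and proof of Lemma 3

For each seed cell $z$, put in the four gates of block $z$ a flood state with value $\sigma(z)$, ready to send its messenger at time 1. Use inert states to fill the axes between these gates, and also the gaps between facing gates of adjacent seed blocks. This seed is connected.

The representation is undefined unless all four gates are occupied. If some gate holds a flood, $R$ is the value in the first such gate, in a fixed order. If all four hold visitors, with messages $h$, then $R=f(h)$. In any other case it is undefined. Adding cells cannot change $R$ once it is defined.

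Let $\alpha_n$ be the configuration represented after round $n$. We show by induction that, in round $n$, each block $z\notin\operatorname{dom}\alpha_{n-1}$ has two properties. It has had no earlier flood. It has a visitor at gate $d$ exactly when $z+d\in\operatorname{dom}\alpha_{n-1}$, and that visitor carries $\alpha_{n-1}(z+d)$.

The first property follows from the Claim, since a flood resolves its block in the same round. For the second, note that only resolved blocks send messengers. In the round when $z+d$ was resolved, its gate facing $z$ had no visitor, so that gate was flooded. It sent a messenger in the next round, as the gate of a seed block does in round 1. Nothing blocks this messenger, because $z$ has sent none.

If $F(h)\neq\emptyset$ for such a block, some visitor is new, since otherwise the block would have been resolved earlier. By the Claim, the block is resolved in round $n$ exactly when $F(h)\ne\emptyset$, and its value is $f(h)\in F(h)$. Its gates are then all occupied, so no messenger enters it again. This proves (L1).

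Each block resolved in round $n$ has a new visitor. That visitor's label is chosen in round $n$ and can produce any element of $F(h)$. These choices are independent between blocks, which proves (L2).

By the end of round $n$, every occupied cell lies in one of two places. It is within norm $G$ in a block belonging or adjacent to $\operatorname{dom}\alpha_{n-1}$, or it is between the facing gates of two such blocks. Blocks extend to norm $G+3$, so (M) and (L3) follow. ∎

*Remark.* It matters that a block waits for all the inputs of a step. Suppose that at temperature 2 a cell already has a western neighbor, and that its northern and southern neighbors arrive together. Suppose three tile types fit, using the sides $\{W,N\}$, $\{W,S\}$ and $\{N,S\}$. A macrotile that reads its inputs one at a time and commits as soon as possible never picks the third type. As we read it, the first construction of [1] commits in this way and needs an adjustment for this case.

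## 6 Simulating Relay Rules at Temperature 1

**Lemma 4.** *Every relay rule is simulated in lockstep, seed-independently and with spill 1, by a relay rule whose simulating systems are simple. Determinism is preserved.*

*Proof.* Let $w_{\max}\ge1$ bound the delays. Put $b=4w_{\max}+6$, $m=8b$ and $s=2m$. The *center* of block $z$ is $mz+(m/2,m/2)$, and $R$ reads the simulated state stored there. Rank the directions as $j(d)\in\{0,1,2,3\}$, with higher priority given higher rank.

Each order is carried by a *wire*, which is a path grown at unit speed from one center to the next. Take the $x$-axis in the direction of travel and the $y$-axis to its left. The basic wire is the polygonal line
$$(0,0),\ (2,0),\ (2,1),\ (m-2,1),\ (m-2,0),\ (m,0),$$
of length $m+2$.

For each even $x$ with $2b\le x<6b$, we may replace the edge from $(x,1)$ to $(x+1,1)$ by a bump of height at most $b$. This adds any even length up to $4b^2=sw_{\max}+3m$. The wire stays in the two blocks that it joins. Apart from its first three and last three cells, it lies in the triangle $0<y<\min(x,m-x)$. These triangles are disjoint for distinct directed edges.

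A state received at time $t$ through a request in direction $d$ will be stored at the center at time $st-8j(d)$. Seed states are stored at time 0, with rank 0. A center remembers its rank $j$. For an order $(w,C)$ in direction $d$, it grows a wire of length
$$sw+8j-8j(d),$$
whose last cell takes any state of $C$. This length is even and lies in the available range. So the wires reach a center in order of simulated time and, for equal times, in order of priority.

The seed consists of the centers of the seed blocks, joined by straight inert segments where blocks are adjacent. Away from the centers, a wire can meet only such a segment or the opposite wire on the same edge. In either case its destination is already occupied. By induction on time, the centers therefore follow the given relay rule, with the same choices. This gives (L1)–(L3).

It remains to exclude ties. Wires reach a center at distinct times modulo $s$. The only other cells shared by two wires are at distance $i\in\{1,2\}$ from a center. The outgoing wire requests such a cell at a time congruent to $i$ modulo 8, and the incoming wire at a time congruent to $-i$. ∎

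**Lemma 5.** *For every relay rule with unit delays, one can compute a tile set that simulates each of its simple systems in lockstep at temperature 1. The simulation is seed-independent, with scale 1, period 1 and spill 0. If the rule is deterministic, the simulator has one run.*

*Proof.* All glues have strength 1. Suppose $p$ has the order $(1,C)$ in direction $d$. For each $q\in C$, create a tile representing $q$. It has the *input* glue $(p,d)$ on side $-d$, and the *output* glue $(q,e)$ on each other side $e$.

A seed tile representing $q$ has the output glue $(q,e)$ on each side $e$ that does not face another seed tile. Adjacent seed tiles bind by a special glue that names their two states in order. Only finitely many seed tile types are possible, and we include them all. The seed is connected, so it is stable.

An output glue can match only an input glue. By induction, input glues and special glues are never exposed. So tiles attach only by their input glues, and attachments correspond exactly to requests. In a simple system, an empty cell receives at most one request at a time, so the available tiles correspond to its set $C$. ∎

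## 7 A Universal Simulator for Simple Relay Systems

**Lemma 6.** *There is one growth rule $\mathcal G$ with the following property. From any simple relay system $\mathcal P$, one can compute a seed and a representation with which $\mathcal G$ simulates $\mathcal P$ in lockstep, with spill 0. If $\mathcal P$ is deterministic, this simulator has one run.*

*Proof.* **The machine.** Fix a nondeterministic one-tape Turing machine $M$ with a start state for each $d\in D$. It starts on a letter $\star$. On one side of $\star$, reading away from it, is a string $\langle\mathcal P,q\rangle$ that encodes the rule of $\mathcal P$ and a state $q$.

Let $(1,C)$ be the order of $q$ in direction $d$. The machine replaces $q$ by some $q'\in C$, erases its scratch work, and halts. Its halting state lists the directions in which $q'$ has orders. Every $q'\in C$ occurs on some branch, and $M$ does not branch if $|C|=1$.

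Given $\mathcal P$, compute a bound $\theta$ on the lengths of these strings and on all these running times. Put $m=8\theta+9$. Let $w(q)$ be the word of length $m$ that begins with $\#\diamond$, ends with $\diamond\#$, and has $\star$ in the middle followed by $\langle\mathcal P,q\rangle$. Its other letters are blank.

**Finished squares.** A state of $\mathcal G$ shows a letter on each side, holds a bounded amount of other data, and may *point* at some of its neighbors. An empty cell is filled exactly when a neighbor points at it, so $\mathcal G$ is a growth rule. In situations not described below, the cell receives a fixed state that points nowhere.

A *finished square for $q$* is a full $m\times m$ block that shows $w(q)$ or its reversal along each side. For each direction $d$ in which $q$ has an order, one corner on side $d$ points in direction $d$. If the square grew from a neighbor, the side facing that neighbor is exempt from both requirements. Seed cells are represented by finished squares whose states only show letters and point.

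**Growing a square.** Suppose a corner of a finished square for $q$ points in direction $d$ into an empty block. Number the rows of this block $0,\dots,m-1$, going away from the finished square. Number the columns so that the cell pointed at is in column 0.

A single path, the *snake*, fills rows $0,\dots,m-2$ in alternating directions. Each cell is computed from its predecessor on the snake and from the cell below it, whose upward letter it copies. The letters $\#$ tell the snake where to turn. Along the way it performs three tasks.

1. *Computing.* Row 0 puts the head of $M$ on $\star$, in start state $d$. Each move of $M$ is carried out by the next row running in the direction of that move. From row $2\theta$ on, the rows spell $w(q')$ or its reversal. The snake picks up the halting state and remembers it.

2. *Writing on the sides.* Row $j$ has a mark in column $j+1$. Row 0 starts this mark, and each later even row places it just after passing over the previous one. Each even row also flags the next column for the following odd row. The snake remembers the letter at the mark, and the cells of row $j+1$ show that letter sideways. Row 0 shows $\#$ sideways. Until row $2\theta$, the mark is more than $\theta$ columns from the middle, where letters never change. So the two sides spell the final word.

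3. *Closing.* The snake recognizes row $m-2$ as the second row to show $\diamond$ sideways. On passing $\star$ in this row, it starts row $m-1$. That row grows from the middle in both directions, copying the letters below it and showing $\#$ sideways. Its two corners are placed together, at step $s=m(m-1)+1$. They point in the directions listed in the halting state, other than $-d$. Each corner serves its own side, and the corner in column $m-1$ also serves direction $d$.

The result is a finished square for $q'$. The states used involve only the letters and states of $M$ and finitely many flags, so $\mathcal G$ does not depend on $\mathcal P$.

**Correctness.** Let $R$ send the finished squares for $q$ to $q$, and leave it undefined on all other blocks. By induction, at time $sn$ every block is empty or finished. A pointer into a finished square has no effect. Since $\mathcal P$ is simple, an empty block receives at most one pointer. If it receives one, it is finished exactly $s$ steps later, and it points outward only at that time.

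The only choices are those of $M$. They are made during this period, independently in each block, and they range over the appropriate set $C$. This proves (L1)–(L3) and the statement about determinism. ∎

## 8 A Universal Temperature 1 syncTAM System

*Proof of Theorem 1.* Apply Lemmas 3, 4 and 5 in turn to the fixed rule $\mathcal G$. They are seed-independent. So they give one tile set $U$ that simulates $\mathcal G$ in lockstep at temperature 1, from any seed, with spill 2.

Let $\mathcal T$ be any syncTAS, viewed as a growth system. Lemma 3 gives a relay system $\mathcal W$ that simulates $\mathcal T$, with some period $s$. Lemma 4 gives a simple relay system that simulates $\mathcal W$. By Lemma 6, this system is simulated by $\mathcal G$ with a suitable seed, and hence by $U$.

Thus $U$, with a computable seed and representation, simulates $\mathcal W$ in lockstep, with some period $s'$ and spill 3. It therefore simulates $\mathcal T$ in lockstep with period $ss'$. Lemma 2 gives (a), (c) and (d).

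For (b), consider a time $j$ with $ss'(n-1)\le j\le ss'n$. Each tile present at time $j$ lies over a cell of $\mathcal W$ that is within distance 3 of a cell occupied at time $sn$. By (M), the tile lies in a block that belongs to or is adjacent to $\operatorname{dom}\alpha_{n-1}$. The blocks of $\operatorname{dom}\alpha_{n-1}$ are already resolved at time $j$. So (b) holds at all finite times, and hence also for the unions of runs. ∎

## 9 Preserving Directedness

*Proof of Theorem 2.* In Lemma 3, fix every label to be 0. The relay rule becomes deterministic. The freedom to choose labels was used only for (L2), and (L2) is automatic when the simulated system has one run. So this variant of Lemma 3 holds for every growth system with one run.

Use the variant at both of its places in Section 8. A directed $\mathcal T$ has one run, by Lemma 1. The first two relay systems in the chain are then deterministic, so the system with rule $\mathcal G$ has one run, by Lemma 6. The variant therefore applies again, and the last two relay systems are deterministic. By Lemma 5, the final tile system has one run, so it is directed. As before, its tile set depends only on $\mathcal G$. ∎

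## 10 Bounded-Width Computation

A two-counter machine has finitely many states. At each step it tests both counters for zero, changes state, and adds $-1$, $0$ or $1$ to each counter, never making one negative. It is undecidable whether such a machine halts when started with both counters at zero [10]. As in [1], we store each counter as a delay.

*Proof of Theorem 3.* By Lemma 5, it suffices to build a simple relay system. A *control* signal climbs column 0, and two *counter* signals climb the columns $3\varepsilon$, for $\varepsilon=\pm1$.

A climber can move from $(x,y)$ to $(x,y+1)$ by a *bump* through a neighboring column, which costs 2 extra steps. It *reads* the cell $(x\pm1,y)$ by racing the bump through that cell against a bump of width two on the other side. A read costs 2 or 4 extra steps and reveals whether the cell was occupied.

One step of the machine uses a *stage* of 42 rows, numbered from 0. All bumps of the counters, other than those in reads, face away from the control.

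| Rows | Control | Counter in column $3\varepsilon$ |
|---|---|---|
| 0–3 | Reads $(-1,0)$ and then $(1,2)$. A blocked read means zero. | Sends a horizontal branch to $(-1,0)$ if $\varepsilon=-1$, and to $(1,2)$ if $\varepsilon=1$. |
| 4–15 | Climbs straight. | Makes six bumps. |
| 16–19 | Writes a bit for each counter in rows $y=16,18$. A 1 is a horizontal branch to $(2\varepsilon,y)$. | Reads $(2\varepsilon,16)$ and $(2\varepsilon,18)$. |
| 20–41 | Makes bumps until its extra steps in this stage total 26. | Makes bumps until its extra steps in this stage total $26+6c$. |

The two bits encode either an update $c\in\{-1,0,1\}$ or "stop". Before row 20, the control has taken 4 to 8 extra steps and a counter 16 to 20. So the last 22 rows suffice for the remaining bumps.

The invariant is that, if the control enters a stage at time $t$, a counter of value $v$ enters it at time $t-2+6v$. To start it, seed the control at $(0,-3)$ and the counters at $(\pm3,-1)$, joined by inert cells below row 0. Assuming the invariant, the timings in a stage are as follows.

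- The cell $(-1,0)$ is requested by the control at time $t+1$, and by the left counter at time $t+6v$.
- The cell $(1,2)$ is requested by the control at time $t+5$ or $t+7$, and by the right counter at time $t+2+6v$.
- A bit in row $y$ is written by time $t+y+10$, and is read no earlier than time $t+y+11$.

So a counter wins its race exactly when $v=0$, and it reads its instruction correctly. The last line of the table then preserves the invariant. The three signals share no other cells, there are no ties, and all growth lies in columns $-5,\dots,5$.

If the machine halts, the control writes "stop" for both counters, which then end in row 19. The control climbs to row 20 and runs east forever. For any $k\geq5$, the system is therefore $k$-band bounded exactly when the machine does not halt. ∎
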